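\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\deh}{\mathrm{d}}
\newcommand{\tmax}{\tau_{\max}}

\title[The expansion estimate for billiards with corner points]
{A short proof of the expansion estimate for dispersing billiards with corner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Simoi and T\'oth proved an expansion estimate for the unstable curves of
dispersing planar billiards with corner points, no cusps and bounded horizon.
It is the step needed to obtain exponential mixing without an assumption on
complexity.

We give a simpler proof. It rests on two elementary facts. Flights that stay on
one side of a reference trajectory end on the same wall, and, away from
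tangencies, a trajectory crosses the reference one at most once.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic map with singularities acts on an unstable curve in two competing
ways: it stretches the curve and it cuts it. The statistical theory of such maps
starts from a Growth Lemma, which says that stretching wins. For a billiard map
$F$ this is deduced (see \cite[Chapter 5]{CM}) from an \emph{expansion estimate}:
for some $N$,
\begin{equation}\label{e_main}
  \liminf_{\delta\to0}\ \sup_{W:\,|W|\le\delta}\ \sum_i\frac1{\Lambda_{i,N}}<1 .
\end{equation}
Here $i$ labels the parts into which $F^N$ cuts the unstable curve $W$, and
$\Lambda_{i,N}$ is the least expansion of $F^N$ on the $i$-th part.

For smooth dispersing tables with bounded horizon, the number of singularity
curves of $F^n$ through a point grows at most linearly in $n$ (see
\cite{BSC90,CY}), and \eqref{e_main} follows. That count uses the continuity of
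the flow, which fails at corners. For tables with corners, Chernov \cite{Ch}
therefore proved exponential decay of correlations under an assumption on
complexity. De Simoi and T\'oth \cite{DT} removed the assumption by proving
\eqref{e_main} for all tables with no cusps and bounded horizon; they also discuss
an earlier announcement of a subexponential complexity bound. Brown and N\'andori
\cite{BN} build on their lemmata to treat unbounded horizon, and the recent survey
\cite{DL} refers to \cite{DT} for corner points. We know of no other proof.

In this paper we give a simpler one. We keep the strategy of \cite{DT}. Parts that
come close to a tangency are expanded so strongly that they need not be counted.
The other parts are linearly many, because at each step only one of them can go on
branching. What is new is the proof of this last fact. In \cite{DT} one extends $F$
to a multi-valued map, describes the sectors cut out by the singularities of $F^n$
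at a multiple point, and decides case by case which images of sectors contain a
quadrant. We only record on which side of a reference trajectory a nearby
trajectory travels, and we use two observations.
\begin{enumerate}[(i)]
\item Flights that stay on one side of the reference line all end on the same wall
  (Lemma~\ref{l_side}).
\item A trajectory that has crossed the reference trajectory does not cross it
  again, as long as the collisions are not tangential (Lemma~\ref{l_return}).
\end{enumerate}
Neither distinguishes between kinds of corners, or between proper, improper and
immediate collisions. The proof needs no multi-valued map, no description of the
singularities of the iterates, no transversality of cones, and no bound on the
length of the image of a curve.

Both observations have antecedents. The first corresponds to the uniqueness of the
``type A'' sector in the proof of \cite[Lemma 3.5]{DT}, and we prove it by the
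slab decomposition familiar in computational geometry \cite{DoL}. The second is a
finite form of Sinai's principle that dispersing beams stay dispersing \cite{Si},
and is akin to the crossing lemma of Aubry--Mather theory \cite{AL}. Recursions in
which only boundedly many parts remain exposed to cutting go back to the smooth
case; see \cite{CY} and \cite[Theorem 3]{Pe}.

One definition in \cite{DT} needs a correction, unrelated to our simplification.
At corners sharper than $\pi/2$, the unstable cones defined there are too wide for
the one-step bound \eqref{e_cos} quoted there, and \eqref{e_main} can then fail.
We prove \eqref{e_main} for every choice of cones for which that bound holds. The
Appendix checks that every table has such cones, and that those of \cite{DT}
qualify when no corner is sharper than $\pi/2$.

\section{Definitions}

A \emph{table} $\Omega$ is the closure of a connected domain in $\mathbb R^2$ or
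$\mathbb T^2$, bounded by finitely many compact $C^3$ curves $\Gamma_j$, the
\emph{walls}. Walls meet only at their endpoints, the \emph{corners}. We orient
them so that $\Omega$ lies on the left. Let $r$ be arc length and $\alpha(r)$ the
direction angle of the tangent. The table is \emph{dispersing}: the curvature
$\kappa=-\deh\alpha/\deh r$ lies between two positive constants. As in \cite{DT},
we assume throughout:
\begin{itemize}
\item[(A0)] exactly two ends of walls meet at each corner;
\item[(A1)] the interior angle at each corner is positive;
\item[(A2)] straight trajectories have length at most $\tmax<\infty$.
\end{itemize}

The phase space is the disjoint union
$M=\bigsqcup_j\Gamma_j\times[-\pi/2,\pi/2]$, with the Euclidean metric $|\cdot|$.
A point $x=(r,\varphi)$ has \emph{base point} $r$ and \emph{direction}
$\alpha(r)+\pi/2-\varphi$. These determine an oriented line $L_x$ and a closed
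half-line, the \emph{ray} of $x$; both are continued through the walls. The
\emph{flight} of $x$ is the part of the ray up to its next point on
$\partial\Omega$. We call $x$ \emph{singular} if $x\in\partial M$, or if its flight
ends at a corner or tangentially. The billiard map $F$ is smooth at all other
points, and we leave it undefined at the singular ones.

A tangent vector is \emph{increasing} if $\delta r\,\delta\varphi\ge0$. We fix a
forward invariant field of \emph{unstable cones}, contained in the image of the
increasing cones under $\deh F$, on which the following standard estimates hold.
There are $C,c>0$ and $\Lambda_*>1$ such that, for every unstable vector $v$ at $x$
and with $Fx=(r',\varphi')$,
\begin{align}
  |\deh F\,v|&\ge \frac{C}{\cos\varphi'}\,|v|,\label{e_cos}\\
  |\deh F^n v|&\ge c^{-1}\Lambda_*^n\,|v|\qquad(n\ge1).\label{e_hyp}
\end{align}
These are the estimates that \cite{DT} takes from \cite[Lemmas 9.1 and 9.2]{Ch};
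they are verified in the Appendix.

A \emph{u-curve} is a smooth open arc in the interior of $M$ whose tangent vectors
are unstable. Along it, $r$ and $\varphi$ increase strictly together, with
$\deh\varphi/\deh r\ge\kappa$. In particular, the direction turns clockwise as $r$
increases.

We use one more classical fact (see \cite{BSC90} and \cite[Section 9]{Ch}): the
singular points in the interior of $M$ lie on finitely many decreasing curves,
formed by the rays aimed at a given corner or tangent to a given wall. Hence there
is a constant $K$ such that the singular points divide any u-curve $W$ into at most
$K$ arcs. The images of these arcs are u-curves, which we call the \emph{pieces} of
$FW$.

Given an integer $k_0\ge1$, the \emph{homogeneity strips} of \cite{BSC91} are
\[
  \HH_0=\{|\varphi|\le\tfrac\pi2-k_0^{-2}\},\qquad
  \HH_{\pm k}=\{(k+1)^{-2}\le\tfrac\pi2\mp\varphi<k^{-2}\}\quad(k\ge k_0).
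\]
Since $\varphi$ is monotone on u-curves, a piece meets each strip in at most one
arc. These arcs, without their endpoints, are the \emph{H-components} of $FW$. The
constants $C,c,\Lambda_*,K$ do not depend on $k_0$.

\begin{mydef}
An \emph{H-component of $F^nW$} is the last term of a chain
$W=V_0,V_1,\dots,V_n$ in which each $V_l$ is an H-component of $FV_{l-1}$. It is
\emph{regular} if $V_1,\dots,V_n\subset\HH_0$, and \emph{nearly grazing} otherwise.
We write $R_n(W)$ for the number of regular H-components of $F^nW$, with
$R_0(W)=1$. We write $\Lambda_{i,n}$ for the infimum of the expansion of $F^n$
along $W$ on the preimage of the $i$-th H-component.
\end{mydef}

The two kinds of components are handled by two lemmata, proved in the next section.

\begin{lem}\label{l_regular}
For every $n\ge1$ and every $k_0$ there is $\delta>0$ such that
$R_n(W)\le2K^2n$ for all u-curves $W$ with $|W|\le\delta$.
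\end{lem}

\begin{lem}\label{l_grazing}
Let $A=5K/C$. For every $n\ge1$ and every u-curve $W$, the sum of
$1/\Lambda_{i,n}$ over the nearly grazing H-components of $F^nW$ is at most
$nA^n/k_0$.
\end{lem}

\begin{mthm}
Let $\Omega$ be a dispersing table satisfying (A0)--(A2). There is $N$, depending
only on $\Omega$, such that for all sufficiently large $k_0$
\[
  \liminf_{\delta\to0}\ \sup_{W:\,|W|\le\delta}\ \sum_i\frac1{\Lambda_{i,N}}<1,
\]
where $W$ ranges over u-curves and $i$ over all H-components of $F^NW$.
\end{mthm}

\begin{proof}
By \eqref{e_hyp} and the two lemmata, the left side is at most
\[
  2K^2N\,c\Lambda_*^{-N}+NA^N/k_0 .
\]
Choose $N$ so that the first term is less than $1/2$, and then any $k_0>2NA^N$.
\end{proof}

For the statistical properties that follow from this estimate we refer to \cite{DT}.

\section{Proof of the technical lemmata}

The nearly grazing components are summed directly.

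\begin{proof}[Proof of Lemma~\ref{l_grazing}]
Let $V$ be any u-curve. On $\HH_{\pm k}$ we have $\cos\varphi\le k^{-2}$. By
\eqref{e_cos}, the sum of $1/\Lambda_{i,1}$ over the nearly grazing H-components of
$FV$ is therefore at most
\[
  \frac{2K}{C}\sum_{k\ge k_0}k^{-2}\le\frac{4K}{Ck_0}\le\frac A{k_0}.
\]
The regular ones add at most $K/C$, so the full sum is at most $A$.

For a chain $V_0,\dots,V_n$, the number $1/\Lambda_{i,n}$ is at most the product of
the $n$ corresponding one-step terms. Summing over $V_n,\dots,V_1$ in turn, we see
that the chains with $V_l\not\subset\HH_0$ contribute at most $A^n/k_0$. Now add
over $l=1,\dots,n$.
\end{proof}

We turn to the regular components. Fix $k_0$. If $\Omega\subset\mathbb T^2$, we
replace it by its periodic lift to the plane.

For $z\in M$, call $z'\in\HH_0$ a \emph{successor} of $z$ if its base point lies on
$L_z$, within distance $\tmax$ of that of $z$, and its direction is the reflection
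of the direction of $z$ in the wall of $z'$. We do not ask whether a trajectory
really gets there. A line meets a wall in finitely many points, so $z$ has finitely
many successors. If $x_j\to z$ and $Fx_j\in\HH_0$, then every limit point of $Fx_j$
is a successor of $z$. By compactness,
\begin{equation}\label{e_near}
  \text{if $x$ is near $z$ and $Fx\in\HH_0$, then $Fx$ is near a successor of $z$.}
\end{equation}

Here are the two geometric observations.

\begin{lem}\label{l_side}
Let $z\in\HH_0$, and let $V$ be a u-curve in a sufficiently small neighborhood of
$z$. If the flights of two non-singular points $x,y\in V$ lie strictly on the same
side of $L_z$, then no point of $V$ between $x$ and $y$ is singular.
\end{lem}

\begin{lem}\label{l_return}
Let $z'$ be a successor of $z\in M$, and let $Fx$ be sufficiently close to $z'$. If
the ray of $x$ does not meet $L_z$ at or beyond the end of its flight, then the ray
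of $Fx$ does not meet $L_{z'}$.
\end{lem}

We first use them to count. Call a u-curve \emph{one-sided} with respect to $z$ if
none of its base points lies on $L_z$, and \emph{detached} from $z$ if none of its
rays meets $L_z$.

Let $z\in M$, and choose arbitrarily small, pairwise disjoint, open neighborhoods
of its successors. If a u-curve $V$ is close enough to $z$, then by \eqref{e_near}
and connectedness each regular H-component of $FV$ lies in the neighborhood of a
single successor $z'$. Remove from this component the point, if any, that has the
same base point as $z'$. One or two u-curves remain, which we call \emph{halves}.

Both $L_z$ and $L_{z'}$ are transversal to the wall at $z'$. So each half is
one-sided with respect to its successor, and it is a \emph{left} or a \emph{right}
half according to the side of $L_z$ on which its base points lie. A component has
at most one half of each kind, so there are at most $K$ of each kind in all.
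Removing a point from a curve cannot decrease $R_{n-1}$, and therefore
\begin{equation}\label{e_halves}
  R_n(V)\le\sum_{\text{halves }V'}R_{n-1}(V').
\end{equation}

\begin{lem}\label{l_linear}
Let $n\ge0$ and $z\in\HH_0$. Every u-curve $V$ in a sufficiently small neighborhood
of $z$ satisfies
\[
  R_n(V)\le1+Kn\ \text{ if $V$ is one-sided},\qquad
  R_n(V)\le1\ \text{ if $V$ is detached}.
\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take the neighborhoods of
the successors of $z$ so small that Lemma~\ref{l_return} and the statement for
$n-1$ apply in them. Let $V$ be one-sided and close to $z$, say with base points to
the left of $L_z$.

A flight leading to a right half has crossed $L_z$, so its ray does not meet $L_z$
again. By Lemma~\ref{l_return}, each right half is detached from its successor.
Together the right halves contribute at most $K$ to \eqref{e_halves}.

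A flight leading to a left half lies entirely to the left of $L_z$. By
Lemma~\ref{l_side}, all such flights lead to the same piece of $FV$. So there is at
most one left half, and it contributes at most $1+K(n-1)$. This proves the first
bound.

If $V$ is detached, there are no right halves, and the left half is detached by
Lemma~\ref{l_return}. This proves the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_regular}]
Let $z\in M$ be arbitrary. By \eqref{e_halves}, and Lemma~\ref{l_linear} applied at
the successors of $z$, every u-curve $W$ in some open neighborhood of $z$ satisfies
\[
  R_n(W)\le2K\bigl(1+K(n-1)\bigr)\le2K^2n .
\]
These neighborhoods cover $M$, which is compact up to periodicity. Take $\delta$
smaller than a Lebesgue number of the cover.
\end{proof}

It remains to prove the two observations.

\begin{proof}[Proof of Lemma~\ref{l_side}]
Take $L_z$ as the horizontal axis, directed to the right. Suppose that the two
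flights lie above it; the other case is the mirror image. By (A2), flights starting
near $z$ can end on only finitely many walls, and we disregard all other walls.

Since $\kappa>0$, the height has finitely many critical points on these walls.
Choose $h>0$ so that no critical point and no corner has height in $(0,h]$. The
walls then meet the strip $\Sigma=\{0<\text{height}<h\}$ in finitely many disjoint
arcs, each running across $\Sigma$. Each arc is the graph of a convex or concave
function of the height, so it lies on one side of each of its tangent lines. The
arcs divide $\Sigma$ into \emph{rooms}, ordered from left to right.

As $z$ is not tangential, we can take its neighborhood so small that all flights
from it stay below height $h$, and that its base points form an almost straight
arc which all its rays leave transversally, to the right. The flights of $x$ and
$y$ then lie in $\Sigma$, start on the same arc $G$, and enter the room to the
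right of $G$. No such ray returns to $G$, because $G$ lies behind the tangent line
at the base point. So both flights end on the next arc $G'$.

Let $w\in V$ lie between $x$ and $y$. As $r$ increases along $V$, the base point
descends and the direction turns clockwise. Hence the rays of $x$ and $y$ stay
strictly on opposite sides of $L_w$. The ray of $w$ thus enters the quadrilateral
bounded by $G$, $G'$ and the two flights, and it can leave only through $G'$. This
quadrilateral lies in a single room. So the flight of $w$ ends on $G'$, which
contains no corner. It is not tangent to $G'$, since the flights of $x$ and $y$ end
at points of $G'$ on opposite sides of $L_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_return}]
Let $r_0$ and $r$ be the base points of $z'$ and $Fx$. Since $z'$ is not
tangential, a nearby point of the wall with $r>r_0$ lies to the left of $L_z$ and
to the right of $L_{z'}$. For $r<r_0$ the sides are exchanged.

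Let $\beta$ be the small counterclockwise angle from the direction of $z$ to that
of $x$, and let $\beta'$ be the corresponding angle from $z'$ to $Fx$. The law of
reflection gives
\[
  \beta'=2\bigl(\alpha(r)-\alpha(r_0)\bigr)-\beta .
\]
By hypothesis, either $r>r_0$ and $\beta\ge0$, or $r<r_0$ and $\beta\le0$. In the
first case $\beta'<0$, because $\alpha$ is decreasing. The ray of $Fx$ then starts
to the right of $L_{z'}$ and heads further to the right. In the second case all
signs are reversed.
\end{proof}

\appendix
\section{The unstable cones}

This appendix concerns only the background estimates \eqref{e_cos} and
\eqref{e_hyp}. The computations are of a standard kind; compare
\cite[Section 9]{Ch}.

For an increasing vector $v$ put $\|v\|=\kappa|\delta r|+|\delta\varphi|$, which is
uniformly equivalent to $|v|$, and $\rho=\cos\varphi\,|\delta r|/\|v\|$. Let $\tau$
be the length of the flight, and let primes refer to $v'=\deh F\,v$. By the formula
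for $\deh F$ (see \cite[Chapter 2]{CM}), $v'$ is increasing and
\begin{equation}\label{e_mirror}
  \frac{\|v'\|}{\|v\|}=1+\frac{2\kappa'(\rho+\tau)}{\cos\varphi'},\qquad
  \frac1{\rho'}=\frac1{\rho+\tau}+\frac{2\kappa'}{\cos\varphi'} .
\end{equation}

Let $m\ge1$ be the least integer such that $(m+1)\gamma\ge\pi$ for every corner
angle $\gamma$. A \emph{series} is a maximal run of collisions joined by flights
shorter than a small constant $\tau_*$. A series with $j\ge1$ flights stays near
one corner, of angle $\gamma<\pi$. Consider the angle in $[0,\pi]$ between the
outgoing velocity and the tangent pointing toward the corner. At each collision it
grows by the angle between the two successive tangents, which exceeds $\gamma$ and
tends to $\gamma$ as $\tau_*\to0$. Thus $j\gamma<\pi$, and so $j\le m$. Moreover,
the finitely many such numbers $j\gamma$ stay away from $0$ and $\pi$. So, for
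$\tau_*$ and $\eta>0$ small, at most one collision of a series has
$\cos\varphi<\eta$.

Among any $m+1$ consecutive flights, one has length at least $\tau_*$. By
\eqref{e_mirror}, this gives \eqref{e_hyp} for all increasing vectors.

Now take as unstable cones the images of the increasing cones under $\deh F^m$,
together with their limits at points where $F^{-m}$ is singular. This field is
forward invariant. If $\tau\ge\tau_*$ or $\cos\varphi'\ge\eta$, then \eqref{e_cos}
is immediate from \eqref{e_mirror}. Otherwise $x$ and $Fx$ belong to one series,
whose collisions up to and including $x$ have $\cos\varphi\ge\eta$. The long flight
leading into this series began at most $m$ steps before $x$. Iterating the second
formula in \eqref{e_mirror} gives
$1/\rho\le1/\tau_*+2m\kappa_{\max}/\eta$, and \eqref{e_cos} follows from the first.

If all corner angles are at least $\pi/2$, then $m=1$ and these are the cones of
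\cite{DT}. At a corner with $\gamma<\pi/2$, the choice $m=1$ does not work.
Consider the orbit that, on its way out of the corner, is tangent to a wall at a
small distance $s$ from it. Since $2\gamma<\pi$, the two preceding collisions are
also near the corner. From the first of them, issue a fan of rays of opening $s$,
adjacent to this orbit and on the side that hits the wall. Let $W$ be its image at
the second collision. Then $|W|=O(s)$, and $\rho+\tau=O(s)$ on $W$. By
\eqref{e_mirror}, the expansion is bounded where $\cos\varphi'$ is of order $s$,
which violates \eqref{e_cos} as $s\to0$. This range of $\varphi'$ contains on the
order of $s^{-1/2}$ strips. So the sum in \eqref{e_main} is unbounded for every
$N$, provided that the orbit leaving the corner tangentially to that wall meets no
further singularity.

\begin{thebibliography}{99}

\bibitem{AL} S.~Aubry and P.~Y. Le~Daeron, \emph{The discrete Frenkel--Kontorova
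model and its extensions. I}, Physica D \textbf{8} (1983), 381--422.

\bibitem{BN} M.~Brown and P.~N\'andori, \emph{Statistical properties of type D
dispersing billiards}, arXiv:2006.05231.

\bibitem{BSC90} L.~A. Bunimovich, Ya.~G. Sinai and N.~I. Chernov, \emph{Markov
partitions for two-dimensional hyperbolic billiards}, Russian Math. Surveys
\textbf{45}:3 (1990), 105--152.

\bibitem{BSC91} L.~A. Bunimovich, Ya.~G. Sinai and N.~I. Chernov,
\emph{Statistical properties of two-dimensional hyperbolic billiards}, Russian
Math. Surveys \textbf{46}:4 (1991), 47--106.

\bibitem{Ch} N.~Chernov, \emph{Decay of correlations and dispersing billiards},
J. Stat. Phys. \textbf{94} (1999), 513--556.

\bibitem{CM} N.~Chernov and R.~Markarian, \emph{Chaotic billiards}, Math. Surveys
Monogr. 127, Amer. Math. Soc., 2006.

\bibitem{CY} N.~Chernov and L.-S. Young, \emph{Decay of correlations for Lorentz
gases and hard balls}, in: Hard ball systems and the Lorentz gas, Springer, 2000,
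89--120.

\bibitem{DL} M.~F. Demers and C.~Liverani, \emph{Recent progress in the application
of transfer operators to dispersing billiards}, arXiv:2606.10155.

\bibitem{DT} J.~De~Simoi and I.~P. T\'oth, \emph{An expansion estimate for
dispersing planar billiards with corner points}, Ann. Henri Poincar\'e \textbf{15}
(2014), 1223--1243. Statements and numbering refer to arXiv:1212.6897.

\bibitem{DoL} D.~Dobkin and R.~J. Lipton, \emph{Multidimensional searching
problems}, SIAM J. Comput. \textbf{5} (1976), 181--186.

\bibitem{Pe} T.~Persson, \emph{On the Hausdorff dimension of piecewise hyperbolic
attractors}, arXiv:0904.3802.

\bibitem{Si} Ya.~G. Sinai, \emph{Dynamical systems with elastic reflections},
Russian Math. Surveys \textbf{25}:2 (1970), 137--189.

\end{thebibliography}

\end{document}
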